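\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\widetilde{\nabla}}
\newcommand{\ddin}{\widetilde{\nabla}^\circ}
\newcommand{\ddinex}{\widetilde{\nabla}^e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wcol}{wcol}

\title{Optimal expansion bounds for graphs with a forbidden induced subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak proved that forbidding $K_s$, $K_{s,s}$, and all subdivisions of a graph $H$ as induced subgraphs
forces bounded expansion. We find the optimal order of growth of this expansion. The density of topological minors
of depth $k$ is $O(k)$, with optimal joint dependence on $k$, $H$, and the degeneracy. The density of minors of depth $k$
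and the weak $k$-coloring number are $2^{O(k)}$. For every $H$, the former is either $O(k)$ or $2^{\Theta(k)}$, and we
determine which case occurs. We also show that degenerate graphs with a forbidden induced minor have linear expansion,
and that exponential expansion always implies exponential weak coloring numbers.
\end{abstract}

Let $\ad(M)$ be the average degree of a graph $M$, and let $k\ge 0$ be an integer. Replacing the edges of $M$ by
internally disjoint paths with at most $k$ (exactly $k$) internal vertices gives a \emph{$(\le\!k)$-subdivision}
(the \emph{$k$-subdivision}) of $M$. We write $\dd_k(G)$ for the largest $\ad(M)$ such that a
$(\le\!k)$-subdivision of $M$ is a subgraph of $G$. The graph $M$ is a \emph{depth-$k$ minor} of $G$ if $G$ contains
disjoint rooted trees $T_v$, $v\in V(M)$, of depth at most $k$, with an edge of $G$ between $T_u$ and $T_v$ for each
$uv\in E(M)$. We write $\nabla_k(G)$ for the largest average degree of a depth-$k$ minor of $G$.
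Given a linear ordering $\prec$ of $V(G)$, a vertex $u$ is \emph{weakly $k$-reachable} from $v$ if $u$ is the smallest vertex
of some path from $v$ to $u$ of length at most $k$. The largest number of vertices weakly $k$-reachable from one vertex is denoted by
$\wcol_k(G,\prec)$, and its minimum over all orderings is the \emph{weak coloring number} $\wcol_k(G)$.

A class of graphs has \emph{bounded expansion} if $\dd_k$ is bounded on it for each $k$. Using $\nabla_k$ or $\wcol_k$
instead leads to the same notion~\cite{nesbook,zhu}. However, the three parameters can grow with $k$ at very different rates,
and the rates matter. For instance, a hereditary class has strongly sublinear separators exactly when $\nabla_k$ is bounded
on it by a polynomial in $k$~\cite{dvno}. We study these rates for the classes appearing in the following theorem.

\begin{theorem}[{Dvo\v{r}\'ak~\cite[Theorem 3]{dvorak}}]\label{thm-dvorak}
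Let $H$ be a graph and $s$ a positive integer. The graphs with no induced subgraph isomorphic to $K_s$, $K_{s,s}$,
or a subdivision of $H$ form a class with bounded expansion.
\end{theorem}

For fixed $H$ and $s$, the proof in~\cite{dvorak} gives $\dd_k(G)=O(k^{13})$. The general inequalities between the
parameters~\cite{gkrss} then bound $\nabla_k(G)$ and $\wcol_k(G)$ by $k^{O(k)}$. We are not aware of better bounds for these classes.

Throughout, $H$ has at least two edges and no isolated vertices; this is harmless, since every graph is an induced subgraph of such a graph.
For an integer $d\ge 1$, let $\FF(H,d)$ be the class of $d$-degenerate graphs with no induced subdivision of $H$.
By a theorem of K\"uhn and Osthus~\cite{kuhndens} (see~\cite[Corollary 2]{dvorak}), the class of Theorem~\ref{thm-dvorak} is
contained in $\FF(H,d)$ for some $d=d(H,s)$. Conversely, the graphs in $\FF(H,d)$ contain neither $K_s$ nor $K_{s,s}$ when $s\ge d+2$.
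Hence, Theorem~\ref{thm-dvorak} is a statement about the classes $\FF(H,d)$. Later work has concentrated on the value of $d$.
When $K_{s,s}$ is forbidden as a subgraph, $d$ is polynomial in $s$ for fixed $H$~\cite{bbcd,gh}, and nearly tight bounds
are known when the biclique is fixed and $H$ grows~\cite{hmms}. Any such estimate can be substituted into our results.

Let $\tau(H)$ be the supremum of the average degrees of the graphs that have no subdivision of $H$ as a subgraph.
Recall that $\tau(K_h)=\Theta(h^2)$~\cite{BoTh,KoSz}. Our main result is as follows.

\begin{theorem}\label{thm-main}
Let $H$ be a graph with $m$ edges and maximum degree $\Delta$, and let $G\in\FF(H,d)$. There exists an ordering $\prec$ of $V(G)$
such that for every $k\ge 1$,
\begin{itemize}
\item[(a)] $\dd_k(G)\le 14\,dk\,\tau(H)$,
\item[(b)] $\nabla_k(G)\le 60\,dk\bigl((8d\Delta)^{k+1}+12m\bigr)$, and
\item[(c)] $\wcol_k(G,\prec)\le (10^6d^3m^2)^k$.
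\end{itemize}
\end{theorem}

The bound in (a) is tight up to an absolute constant factor, in all three parameters at once, and so is the base $8d\Delta$ in (b).

\begin{theorem}\label{thm-lower}
Let $d,k\ge 2$ be integers.
\begin{itemize}
\item[(a)] Let $H$ be $2$-connected and of minimum degree at least four. If $H$ is triangle-free or $d=2$, then some
$G\in\FF(H,d)$ satisfies $\dd_k(G)\ge dk\,\tau(H)/12$.
\item[(b)] If $H$ is triangle-free and has maximum degree $\Delta\ge 3$, then some $G\in\FF(H,d)$ satisfies
$\nabla_k(G)\ge\bigl((d-1)(\Delta-2)\bigr)^k$.
\end{itemize}
\end{theorem}

Since $\nabla_k(G)\le 2\wcol_{4k+1}(G)$ for every graph (see~\cite{esra,zhu}), the exponential growth in Theorem~\ref{thm-main}(c) is necessary as well.

The situation changes if $H$ is forbidden as an \emph{induced minor}, that is, if $H$ cannot be obtained by deleting vertices and contracting edges.
Such graphs have balanced separators of order $O_H(\sqrt{|E(G)|})$; this was stated by Korhonen and Lokshtanov~\cite{kolo}, and a gap
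in the argument was recently repaired by Davies et al.~\cite{drsw}. By a result of Esperet and Raymond~\cite{esra}, it follows that
$\nabla_k(G)=O(k\operatorname{polylog}k)$ when the degeneracy is bounded. Karol and Wood~\cite{kawo} obtained a linear bound for
sparse string graphs and, more generally, for sparse region intersection graphs over proper minor-closed classes. We prove a linear bound for
every forbidden induced minor. Let $\mu(H)$ be the supremum of the average degrees of $H$-minor-free graphs.

\begin{theorem}\label{thm-minor}
If a $d$-degenerate graph $G$ does not contain $H$ as an induced minor, then $\nabla_k(G)\le 15\,dk\,\mu(H)$ for every $k\ge 1$.
On the other hand, for all $d\ge2$ and $k\ge 1$, some $d$-degenerate string graph $G$ satisfies $\nabla_k(G)\ge (d-1)k$.
\end{theorem}

String graphs do not contain the $1$-subdivision of a non-planar graph as an induced minor~\cite{sinden}, so the dependence on $d$ and $k$ is optimal.
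Theorems~\ref{thm-main} and~\ref{thm-minor} lead to a dichotomy.

\begin{corollary}\label{cor-dich}
Let $s\ge 4$, let $\GG$ be the class of Theorem~\ref{thm-dvorak}, and let $f(k)=\sup_{G\in\GG}\nabla_k(G)$.
If $H$ has maximum degree at most three and its vertices of degree three can be covered by vertex-disjoint triangles, then $f(k)=O(k)$.
Otherwise, $f(k)=2^{\Theta(k)}$.
\end{corollary}

Two of our ingredients apply to all graphs. Following~\cite{dvorak}, let $\ddin_k(G)$ and $\ddinex_k(G)$ be the largest $\ad(M)$ such that
a $(\le\!k)$-subdivision of $M$, respectively the $k$-subdivision of $M$, is an induced subgraph of $G$. Dvo\v{r}\'ak's characterizations of
bounded expansion and of nowhere-denseness by these parameters rest on~\cite[Lemma 8]{dvorak}, which bounds $\dd_k(G)-\dd_{k-1}(G)$
by the twelfth power of $k\dd_0(G)\ddinex_k(G)$, up to a constant factor. The first power suffices.

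\begin{theorem}\label{thm-dens}
Every graph $G$ and every integer $k\ge 1$ satisfy
$$\dd_k(G)\le 12k\,\dd_0(G)\,\ddin_k(G)\quad\text{and}\quad \dd_k(G)\le \dd_{k-1}(G)+12k\,\dd_0(G)\,\ddinex_k(G).$$
\end{theorem}

The second ingredient passes from shallow minors to coloring numbers.

\begin{theorem}\label{thm-wcol}
Let $a\ge 1$ be a real number, and let $G$ be a graph such that $\nabla_k(G)\le a^k$ for all $k\ge 1$. Then $V(G)$ has an ordering $\prec$ such that
$\wcol_k(G,\prec)\le (62a)^k$ for all $k\ge 1$.
\end{theorem}

Under this assumption, the inequalities of~\cite{gkrss} only give $\wcol_k(G)\le 2^{O(k^2)}$. Orderings that serve all $k$ at once were
previously studied in~\cite{hk,kprs}. Theorem~\ref{thm-wcol} is an exponential counterpart to the question of Joret and Wood (see~\cite{esra})
whether polynomial expansion implies polynomial strong coloring numbers. We do not answer that question, even for the graphs of
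Theorem~\ref{thm-minor}. Let us also stress that our bounds are sharp in terms of the degeneracy; we do not determine their best dependence on $s$.

\section{The proofs}

Two sets of vertices, or two subgraphs, are \emph{anticomplete} if they are disjoint and no edge joins them. Whenever $G$ is $d$-degenerate,
we fix an orientation of $G$ with all outdegrees at most $d$. We need two results on connectivity.

\begin{theorem}[Mader~\cite{mader}]\label{thm-mader}
For every positive integer $t$, every graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{thwo}]\label{thm-linked}
If $s_1,t_1,\ldots,s_m,t_m$ are distinct vertices of a $10m$-connected graph, then the graph contains disjoint paths $R_1,\ldots,R_m$
such that $R_i$ joins $s_i$ to $t_i$.
\end{theorem}

All our upper bounds use the following lemma, which is an instance of the sampling method of Clarkson and Shor~\cite{clsh}.
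Random sampling of branch sets was used by Wood~\cite{wood} to bound the expansion of gap-planar graphs, and by
Munaro~\cite{munaro} to find sparse induced subgraphs in degenerate graphs with shallow clique minors; see also Bonnet~\cite{bonnet}.

\begin{lemma}\label{lemma-sample}
Let $M$ be a graph with at least one edge and let $z>0$. For each $e\in E(M)$, let $Z(e)$ be a set of at most $z$ vertices of $M$ containing
neither end of $e$. Then $M$ has a subgraph $M'$ without isolated vertices such that $\ad(M')\ge \frac{\ad(M)}{3(z+1)}$ and
$Z(e)\cap V(M')=\emptyset$ for every $e\in E(M')$.
\end{lemma}
\begin{proof}
Put each vertex of $M$ into a set $X$ independently with probability $p=1/(z+1)$. Let $M_X$ be the graph on $X$ formed by the edges $e$ of $M[X]$ with
$Z(e)\cap X=\emptyset$. Each edge of $M$ belongs to $M_X$ with probability at least $p^2(1-p)^z>p^2/3$. Thus
$2|E(M_X)|-\frac{p}{3}\ad(M)|X|$ has positive expectation. Choose $X$ for which it is positive, and delete the isolated vertices of $M_X$.
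\end{proof}

We first apply this to subdivisions. Given a $(\le\!k)$-subdivision of $M$ in $G$, we identify the vertices of $M$ with the branch vertices
and write $P_e$ for the path replacing $e\in E(M)$. By taking shortcuts, we can always make each $P_e$ an induced path of $G$.

\begin{lemma}\label{lemma-subdiv}
Let $k\ge 1$, and let a $d$-degenerate graph $G$ contain a $(\le\!k)$-subdivision of a graph $M$ with at least one edge, such that all the paths $P_e$
are induced. Then $M$ has a subgraph $M'$ without isolated vertices such that $\ad(M')\ge \ad(M)/(12dk)$ and $\bigcup_{e\in E(M')}P_e$ is an
induced subgraph of $G$.
\end{lemma}
\begin{proof}
For $e\in E(M)$, consider each vertex $y\notin V(P_e)$ of the subdivision that is an outneighbor of a vertex of $P_e$.
If $y$ is a branch vertex, then put $y$ into $Z(e)$. If $y$ is an internal vertex of $P_f$, then put into $Z(e)$ an end of $f$ that is not an end of $e$.
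We have $|Z(e)|\le d(k+2)$ and $3(d(k+2)+1)\le 12dk$. Let $M'$ be given by Lemma~\ref{lemma-sample}.

Suppose that an edge of $G$ is directed from $x\in V(P_e)$ to $y\in V(P_f)$, where $e,f\in E(M')$. If $y\notin V(P_e)$, then $Z(e)$ contains an end of $f$,
which is impossible. Hence $y\in V(P_e)$, and $xy$ is an edge of the induced path $P_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dens}]
We can assume that $G$ has an edge, so that $G$ is $d$-degenerate for $d=\lfloor\dd_0(G)\rfloor\ge 1$. Consider a $(\le\!k)$-subdivision in $G$ of a graph $M$
with $\ad(M)=\dd_k(G)$, with all paths $P_e$ induced. Lemma~\ref{lemma-subdiv} gives the first inequality. The spanning subgraph $M_1$ of $M$ formed by
the edges subdivided exactly $k$ times has average degree at least $\dd_k(G)-\dd_{k-1}(G)$. If $M_1$ has no edges, then the second inequality is trivial;
otherwise it follows by applying the lemma to $M_1$.
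\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Consider a $(\le\!k)$-subdivision in $G$ of a graph $M$, with all paths $P_e$ induced. Let $M_1$ be the spanning subgraph of $M$ formed by the edges
subdivided at least once. The remaining edges are edges of $G$, and thus $\ad(M)\le 2d+\ad(M_1)$.
If $M_1$ has an edge, then let $M'\subseteq M_1$ be given by Lemma~\ref{lemma-subdiv}. Every path $P_e$ with $e\in E(M')$ has an internal vertex, so for
every set $E\subseteq E(M')$, the graph $\bigcup_{e\in E}P_e$ is induced in $G$. Consequently, $M'$ has no subdivision of $H$ as a subgraph, and
$\ad(M_1)\le 12dk\ad(M')\le 12dk\,\tau(H)$. The claim follows, since $\tau(H)\ge \ad(K_2)=1$.
\end{proof}

Let us now turn to minors. A \emph{$k$-model} of $M$ in $G$ consists of disjoint trees $T_v\subseteq G$ of depth at most $k$ with roots $r_v$, for $v\in V(M)$,
and of a path $P_e$ from $r_u$ to $r_v$ for each $e=uv\in E(M)$, made up of a path in $T_u$, an edge of $G$, and a path in $T_v$.
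Every depth-$k$ minor has a $k$-model, and $|V(P_e)|\le 2k+2$. The model is \emph{clean} if for each $e\in E(M)$ and each $w\in V(M)$ not incident with $e$,
no vertex of $P_e$ has an outneighbor in $T_w$. In a clean model,
\begin{equation}\label{eq-anti}
\text{$P_e$ and $P_f$ are anticomplete whenever $e$ and $f$ have no common end.}
\end{equation}

\begin{lemma}\label{lemma-clean}
Let $k\ge 1$, and let $G$ be a $d$-degenerate graph with at least one edge. Then $G$ contains a clean $k$-model of a graph of average degree at least $\nabla_k(G)/(15dk)$.
\end{lemma}
\begin{proof}
Take a $k$-model of a graph $M$ with $\ad(M)=\nabla_k(G)$. Let $Z(e)$ be the set of vertices $w$ not incident with $e$ such that $T_w$ contains an outneighbor
of a vertex of $P_e$. Then $|Z(e)|\le d(2k+2)$ and $3(d(2k+2)+1)\le 15dk$. Restrict the model to the subgraph given by Lemma~\ref{lemma-sample}.
\end{proof}

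\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-minor}]
Suppose that $\nabla_k(G)>15dk\,\mu(H)$. By Lemma~\ref{lemma-clean}, $G$ contains a clean $k$-model of a graph $M$ that has $H$ as a minor.
Thus $H$ is obtained by edge contractions alone from a subgraph $F$ of $M$, and $F$ has no isolated vertices. For $v\in V(F)$, let $B_v$ be the set of vertices of $T_v$
that lie on a path $P_e$ with $e\in E(F)$. These sets are non-empty, disjoint and connected, and $B_u$ is adjacent to $B_v$ if $uv\in E(F)$.
Conversely, suppose that an edge of $G$ is directed from $B_u$ to $B_v$, where $u\ne v$. Its tail lies on $P_e$ for an edge $e\in E(F)$ incident with $u$.
As the model is clean, $e=uv$. Therefore $F$, and hence also $H$, is an induced minor of $G$, a contradiction.
\end{proof}

To obtain an induced subdivision rather than an induced minor, we have to find the branch vertices inside the trees $T_v$.

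\begin{lemma}\label{lemma-spider}
Consider a $k$-model of $M$ in a $d$-degenerate graph $G$, a vertex $v\in V(M)$, and a set $U$ of at least $(8d\Delta)^{k+1}$ neighbors of $v$, where $\Delta$ is a positive integer.
There exist $x\in V(T_v)$ and $U'\subseteq U$ with $|U'|=\Delta$ such that $x$ lies on $P_{vu}$ for all $u\in U'$, and the components $Q_u$ of $P_{vu}-x$ containing $r_u$,
for $u\in U'$, are pairwise anticomplete.
\end{lemma}
\begin{proof}
In the union of the paths $P_{vu}$ for $u\in U$, contract each subpath $P_{vu}\cap T_u$ to a single node $y_u$. This gives a tree $T$ rooted at $r_v$, of depth at most $k+1$,
whose leaves are the nodes $y_u$. The nodes of $T$ represent disjoint sets of vertices of $G$. Let $A_u$ be the set of nodes on the path of $T$ from $r_v$ to $y_u$.
Let $Z_u$ be the set of nodes outside $A_u$ that represent a set containing an outneighbor of a vertex of $P_{vu}$. Then $|Z_u|\le 2d(k+1)$.

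Mark the root, and mark every other node independently with probability $1/(2d)$. Call $y_u$ \emph{good} if all nodes of $A_u$ and no nodes of $Z_u$ are marked.
This happens with probability at least
$$(2d)^{-(k+1)}\bigl(1-\tfrac{1}{2d}\bigr)^{2d(k+1)}\ge (8d)^{-(k+1)}.$$
Fix a marking with at least $\Delta^{k+1}$ good leaves. In the subtree formed by the paths from the root to the good leaves, some node $x$ has at least $\Delta$ children,
and $x\in V(T_v)$ since $x$ is not a leaf. Choose a good leaf in the subtree of each of $\Delta$ such children, and let $U'$ be the corresponding subset of $U$.
For distinct $u,u'\in U'$, the path $Q_{u'}$ is represented by marked nodes outside $A_u$. Hence it is disjoint from $Q_u$, and no edge is directed from $Q_u$ to $Q_{u'}$, because $y_u$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Let $L=(8d\Delta)^{k+1}$ and $t=L+12m$, and suppose that $\nabla_k(G)>60dkt$. By Lemma~\ref{lemma-clean} and Theorem~\ref{thm-mader}, $G$ contains a clean $k$-model of a $t$-connected graph $M$.
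Choose distinct vertices $v_a\in V(M)$ for $a\in V(H)$; there are at most $2m$ of them.

We process the vertices $a\in V(H)$ one at a time, and select a neighbor $u_{a,e}$ of $v_a$ for each edge $e$ of $H$ incident with $a$. Since $M$ has minimum degree at least $L+4m$,
the vertex $v_a$ has $L$ neighbors different from all the vertices $v_b$ and from the neighbors selected earlier. Apply Lemma~\ref{lemma-spider} to them. We obtain a vertex $x_a\in V(T_{v_a})$,
distinct neighbors $u_{a,e}$, and pairwise anticomplete paths $Q_{a,e}\subseteq P_{v_au_{a,e}}-x_a$, where $Q_{a,e}$ joins a neighbor of $x_a$ to $r_{u_{a,e}}$. Moreover, $x_a$ lies on each of the paths $P_{v_au_{a,e}}$.

The graph $M-\{v_a:a\in V(H)\}$ is $10m$-connected. By Theorem~\ref{thm-linked}, it contains disjoint paths $R_e$, for $e=ab\in E(H)$, where $R_e$ joins $u_{a,e}$ to $u_{b,e}$. Let
$$E_e=E(R_e)\cup\{v_au_{a,e},v_bu_{b,e}\}\quad\text{and}\quad C_e=Q_{a,e}\cup Q_{b,e}\cup\bigcup_{f\in E(R_e)}P_f.$$
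The graph $C_e$ is connected and contains neighbors of $x_a$ and $x_b$, but none of the vertices $x_c$. We make three observations.
\begin{itemize}
\item For $e\neq e'$, the graphs $C_e$ and $C_{e'}$ are anticomplete. Indeed, an edge of $E_e$ and an edge of $E_{e'}$ share an end only if they are $v_au_{a,e}$ and $v_au_{a,e'}$ for some $a$.
In this case $Q_{a,e}$ and $Q_{a,e'}$ are anticomplete by their choice, and in all other cases (\ref{eq-anti}) applies.
\item If $c\in V(H)$ is not incident with $e$, then $x_c$ has no neighbor in $C_e$. Indeed, $x_c$ lies on $P_{v_cu_{c,e'}}$ for some $e'\ne e$, and $v_cu_{c,e'}$ shares no end with an edge of $E_e$.
\item For $a\ne b$, the vertices $x_a$ and $x_b$ are non-adjacent, since edges $v_au_{a,e}$ and $v_bu_{b,e'}$ never share an end.
\end{itemize}
For each $e=ab\in E(H)$, take a shortest path of $G$ from $x_a$ to $x_b$ with all internal vertices in $C_e$. These paths form an induced subdivision of $H$, a contradiction.
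\end{proof}

Next, we bound the coloring numbers. We remove the vertices one by one, while maintaining that no removed vertex is close to many of the remaining ones.
The argument works because each vertex of a path of length $\ell$ is within distance $\ell/2$ of an end. Thus, the cost of applying Lemma~\ref{lemma-sample} to such paths is
only about the square root of the bound that we aim for.

\begin{proof}[Proof of Theorem~\ref{thm-wcol}]
Let $A=31a$. For $S\subseteq V(G)$ and distinct vertices $x\in V(G)$ and $u\in S$, let $\delta_S(x,u)$ be the length of a shortest path from $x$ to $u$ with no internal vertex in $S$
(or $\infty$ if there is none). Let
$$\Phi_S(x)=\sum_{u\in S\setminus\{x\}}A^{-\delta_S(x,u)}.$$
If $\Phi_S(x)\le 1$, then for each $i$, at most $A^i$ vertices $u$ satisfy $\delta_S(x,u)\le i$. We say that $S$ is \emph{safe} if $\Phi_S(x)\le 1$ for all $x\in V(G)\setminus S$. The set $V(G)$ is safe.

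We claim that every non-empty safe set $S$ contains a vertex $v$ with $\Phi_S(v)\le 1$. For $\ell\ge 1$, let $M_\ell$ be the graph on $S$ in which $u$ and $v$ are adjacent when $\delta_S(u,v)=\ell$, and let $j=\lfloor \ell/2\rfloor$.
Suppose that $M_\ell$ has an edge. For each edge $e=uv$, fix a path $P_e=ux_1\ldots x_{\ell-1}v$ with no internal vertex in $S$. Let $Z(e)$ consist of the vertices $w\in S\setminus\{u,v\}$ such that
$\delta_S(x_i,w)\le\min(i,\ell-i)$ for some $i$. Since $S$ is safe, $|Z(e)|\le 2\sum_{i=1}^jA^i\le 4A^j$. Lemma~\ref{lemma-sample} gives a subgraph $M'$ of $M_\ell$ with $\ad(M_\ell)\le 15A^j\ad(M')$.

Fix an ordering of $V(M')$. Assign each $x\notin S$ to the vertex $w\in V(M')$ that minimizes $\delta_S(x,w)$, breaking ties by this ordering, provided that the minimum is at most $j$.
Let $B_w$ consist of $w$ and the vertices assigned to it. If $x$ is assigned to $w$, then so are the internal vertices of any path realizing $\delta_S(x,w)$: a better choice for one of them would also be a better choice for $x$.
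Hence, $G[B_w]$ has a spanning tree of depth at most $j$ rooted at $w$. For $e=uv\in E(M')$, the vertex $x_i$ of $P_e$ is at $\delta_S$-distance at most $\min(i,\ell-i)\le j$ from $u$ or $v$.
It is further from all other vertices of $M'$, as they do not belong to $Z(e)$. Thus $V(P_e)\subseteq B_u\cup B_v$, and an edge of $P_e$ joins $B_u$ to $B_v$.
It follows that $M'$ is a depth-$j$ minor of $G$, and so $\ad(M')\le\nabla_{\lceil \ell/2\rceil}(G)\le a^{\lceil\ell/2\rceil}$.
Therefore $\ad(M_\ell)\le 15A^{\lfloor\ell/2\rfloor}a^{\lceil\ell/2\rceil}$, which of course also holds if $M_\ell$ has no edges. The claim follows, because
$$\frac{1}{|S|}\sum_{v\in S}\Phi_S(v)=\sum_{\ell\ge 1}A^{-\ell}\ad(M_\ell)\le 15\sum_{\ell\ge 1}31^{-\lceil\ell/2\rceil}=1.$$

For such a vertex $v$, the set $S'=S\setminus\{v\}$ is again safe. Indeed, $\Phi_{S'}(v)=\Phi_S(v)\le 1$. For $x\notin S$ and $u\in S'$, a path realizing $\delta_{S'}(x,u)$ either avoids $v$ or can be split at $v$, and thus
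$$A^{-\delta_{S'}(x,u)}\le A^{-\delta_S(x,u)}+A^{-\delta_S(x,v)}A^{-\delta_S(v,u)}.$$
Summing over $u\in S'$ gives $\Phi_{S'}(x)\le \Phi_S(x)-A^{-\delta_S(x,v)}+A^{-\delta_S(x,v)}\Phi_S(v)\le 1$.

Starting with $S=V(G)$, we remove all vertices in this way, and we let $u\prec v$ if $u$ is removed after $v$. Then for all $v$ and $\ell$, at most $A^\ell$ vertices $u\prec v$ are joined to $v$ by a path
of length $\ell$ whose internal vertices are all larger than $v$. Consider now a path of length $\ell\ge 1$ that starts in $v$ and ends in its smallest vertex. Cut it at each vertex that is smaller than all the preceding ones.
Every piece is a path of the kind just described. There are $2^{\ell-1}$ possible sequences of lengths of the pieces, and each of them leads from $v$ to at most $A^\ell$ vertices. Hence,
$\wcol_k(G,\prec)\le 1+\sum_{\ell=1}^k2^{\ell-1}A^\ell\le (2A)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
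By (b) and $\Delta\le m$, every $k\ge 1$ satisfies $\nabla_k(G)\le 120dk(8dm)^{k+1}\le (15360\,d^3m^2)^k$. Apply Theorem~\ref{thm-wcol}.
\end{proof}

We now give the lower bounds. The first construction is a modification of the graphs of Pohoata~\cite{pohoata} and Davies~\cite{davies}.
For a graph $F$ and integers $d\ge 2$ and $n\ge 1$, define $G(F,d,n)$ as follows. For each $u\in V(F)$, take disjoint cliques $K_{u,1},\ldots,K_{u,n}$ of size $d-1$;
their vertices are the \emph{hubs} of $u$. For each edge $uv\in E(F)$, each hub $p$ of $u$, and each hub $q$ of $v$, add a new path
$W_{pq}=x_n\ldots x_1y_1\ldots y_n$, and for $i=1,\ldots,n$, join $x_i$ to all of $K_{u,i}$ and $y_i$ to all of $K_{v,i}$.

Deleting the paths vertex by vertex from one end, and then the hubs, shows that $G(F,d,n)$ is $d$-degenerate. Both $p$ and $q$ have a neighbor in $W_{pq}$.
So $G(F,d,n)$ contains a $(\le\!2n)$-subdivision of the graph obtained from $F$ by replacing each vertex by $(d-1)n$ non-adjacent copies, and
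\begin{equation}\label{eq-lower}
\nabla_n(G(F,d,n))\ge\dd_{2n}(G(F,d,n))\ge (d-1)n\ad(F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
For (a), let $F$ be a graph with $\ad(F)\ge\tau(H)/2$ that has no subdivision of $H$ as a subgraph. Let $n=\lfloor k/2\rfloor\ge k/3$ and $G=G(F,d,n)$.
By (\ref{eq-lower}), $\dd_k(G)\ge dk\,\tau(H)/12$.

Suppose that $G$ contains an induced subdivision $H'$ of $H$, and let $X$ be the set of hubs in $H'$. Each clique $K_{u,i}$ contains at most one vertex of $X$.
This is trivial if $d=2$. Otherwise, two such vertices would have the same closed neighborhood, and thus would lie in a triangle of $H'$.
Hence, the vertices of $H'-X$ have degree at most three in $H'$. They are therefore not branch vertices, and they have degree exactly two. Suppressing them, we obtain
a subdivision $H''$ of $H$ with vertex set $X$.

The set $X$ is independent, so each edge of $H''$ comes from a subpath of some $W_{pq}$ whose ends have neighbors in $X$ and whose internal vertices do not.
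Such an edge joins two vertices of $X$ that are consecutive among those lying in the sequence $K_{u,n},\ldots,K_{u,1},K_{v,1},\ldots,K_{v,n}$, for some $uv\in E(F)$.
For each $u\in V(F)$ with a hub in $X$, identify $u$ with the vertex of $X\cap K_{u,i}$, where $i$ is the least index for which this set is non-empty.
We see that $H''$ is a subgraph of a graph obtained from $F$ by attaching pendant paths. As $H''$ is $2$-connected, it is a subgraph of $F$. This contradicts the choice of $F$.

For (b), start with a single vertex at level $0$. For $i=0,\ldots,k-1$ and each vertex $x$ at level $i$, add $\Delta-2$ new cliques of size $d-1$ at level $i+1$ and join them completely to $x$.
There are $N=((d-1)(\Delta-2))^k$ vertices at level $k$. Let $G$ consist of $N+1$ copies of this graph and of a perfect matching on their vertices at level $k$ that has one edge between any two copies.
Then $K_{N+1}$ is a depth-$k$ minor of $G$. Deleting the levels in decreasing order shows that $G$ is $d$-degenerate. The neighborhood of each vertex is covered by $\Delta-1$ cliques,
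so $G$ has no induced $K_{1,\Delta}$. Since every subdivision of $H$ has one, $G\in\FF(H,d)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-minor}]
By (\ref{eq-lower}), it suffices to represent $G(K_2,d,k)$ as an intersection graph of curves in the plane. Let $V(K_2)=\{u,v\}$. Represent every vertex of the $j$-th clique in the sequence
$K_{u,k},\ldots,K_{u,1},K_{v,1},\ldots,K_{v,k}$ by the segment $\{j\}\times[0,1]$. Give each path $W_{pq}$ its own height $y\in[0,1]$, and represent its $j$-th vertex by $[j-\frac12,j+\frac12]\times\{y\}$.
\end{proof}

It remains to derive the dichotomy. We use a standard fact, whose proof we recall. A \emph{tripod} is a subdivision of $K_{1,3}$, or a triangle with a pendant path of positive length attached at each of its vertices.

\begin{lemma}\label{lemma-tripod}
If $w_1$, $w_2$, $w_3$ are distinct vertices of degree one in a connected graph, then the graph has an induced tripod with leaves $w_1$, $w_2$, $w_3$.
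\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $w_1$ to $w_2$; it avoids $w_3$. Let $Q$ be a shortest path from $w_3$ to a vertex $z$ that has a neighbor in $P$. The neighbors of $z$ in $P$ are internal vertices of $P$, and they
lie among three consecutive vertices. If there are at least two of them, then $z\ne w_3$. If two of them are at distance two in $P$, then delete the vertex between them. What remains of $V(P)\cup V(Q)$ induces the required tripod.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dich}]
Recall that $\GG\subseteq\FF(H,d)$ for some $d$. In particular, $f(k)\le 2^{O(k)}$ by Theorem~\ref{thm-main}(b).

Suppose first that $H$ does not satisfy the condition. For $j\ge 1$, take $2^j+1$ complete binary trees of depth $j$, and add a perfect matching on their leaves that has one edge between any two trees.
Replace each non-leaf vertex by a triangle, attaching its incident edges to distinct vertices of the triangle. The resulting graph $G$ has maximum degree three, its triangles are disjoint and cover its vertices of degree three,
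and $\nabla_{2j}(G)\ge 2^j$. The condition on degrees and triangles passes from $G$ to its induced subgraphs, and from a subdivision of $H$ to $H$. Thus $G\in\GG$, and $f(k)=2^{\Theta(k)}$.

Suppose now that $H$ satisfies the condition, and fix a covering set of disjoint triangles. Adding pendant edges to $H$ only enlarges $\GG$, so we can assume that all vertices of these triangles have degree three.
By Theorem~\ref{thm-minor}, it suffices to show that a graph $G$ containing the $3$-subdivision of $H$ as an induced minor contains an induced subdivision of $H$.

Let $B_a$ be the set of vertices of $G$ contracted to $a\in V(H)$. For each $e=ab\in E(H)$, take a shortest path from $B_a$ to $B_b$ through the sets contracted to the three vertices that subdivide $e$.
It has at least three internal vertices; let $w_e$ be one that is neither the first nor the last of them. Add the parts of the path on the two sides of $w_e$ to $B_a$ and $B_b$, respectively.
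Now the sets $B_a$ are connected and pairwise anticomplete, the vertices $w_e$ are pairwise non-adjacent, and $w_e$ has exactly one neighbor in $B_a$ if $a$ is an end of $e$, and none otherwise.

For each $a\in V(H)$, choose an induced subgraph $Y_a$ on a subset of $B_a$ together with the vertices $w_e$ for the edges $e$ incident with $a$, as follows. If $a$ has degree one, then $Y_a$ is an edge.
If $a$ has degree two, then $Y_a$ is a path between the two vertices $w_e$. If $a$ has degree three, then $Y_a$ is a tripod given by Lemma~\ref{lemma-tripod}. The union of the graphs $Y_a$ is induced in $G$.
Consider each of the fixed triangles $abc$. If none of $Y_a$, $Y_b$, $Y_c$ contains a triangle, then they already form a subdivision of $abc$ with three outgoing paths. Otherwise, suppose that $Y_a$ contains a triangle.
Delete $w_{bc}$, and replace each of $Y_b$ and $Y_c$ by a shortest path in it between its two other leaves. The triangle of $Y_a$ then plays the role of $abc$.
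After doing this for all the fixed triangles, we are left with an induced subdivision of $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BoTh}
{\sc B.~Bollob\'as and A.~Thomason}, {\em Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs}, European J. Combin., 19 (1998), pp.~883--887.

\bibitem{bonnet}
{\sc \'E.~Bonnet}, {\em Sparse induced subgraphs of large treewidth}, arXiv:2405.13797, 2024.

\bibitem{bbcd}
{\sc R.~Bourneuf, M.~Buci\'c, L.~Cook, and J.~Davies}, {\em On polynomial degree-boundedness}, Adv. Comb., 2024.

\bibitem{clsh}
{\sc K.~L. Clarkson and P.~W. Shor}, {\em Applications of random sampling in computational geometry, II}, Discrete Comput. Geom., 4 (1989), pp.~387--421.

\bibitem{davies}
{\sc J.~Davies}, contribution to {\em Graph Theory}, Oberwolfach Report 1/2022.

\bibitem{drsw}
{\sc J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson, and B.~Walczak}, {\em Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs}, arXiv:2610.23792, 2026.

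\bibitem{dvorak}
{\sc Z.~Dvo\v{r}\'ak}, {\em Induced subdivisions and bounded expansion}, European J. Combin., 69 (2018), pp.~143--148. Statement numbers refer to the arXiv version of June 2017.

\bibitem{dvno}
{\sc Z.~Dvo\v{r}\'ak and S.~Norin}, {\em Strongly sublinear separators and polynomial expansion}, SIAM J. Discrete Math., 30 (2016), pp.~1095--1101.

\bibitem{esra}
{\sc L.~Esperet and J.-F. Raymond}, {\em Polynomial expansion and sublinear separators}, European J. Combin., 69 (2018), pp.~49--53.

\bibitem{gh}
{\sc A.~Gir\~ao and Z.~Hunter}, {\em Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree}, Int. Math. Res. Not., 2025, rnaf025.

\bibitem{gkrss}
{\sc M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos}, {\em Coloring and covering nowhere dense graphs}, SIAM J. Discrete Math., 32 (2018), pp.~2467--2481.

\bibitem{hk}
{\sc J.~van den Heuvel and H.~A. Kierstead}, {\em Uniform orderings for generalized coloring numbers}, arXiv:1907.12149, 2019.

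\bibitem{hmms}
{\sc Z.~Hunter, A.~Milojevi\'c, P.~Morawski, and B.~Sudakov}, {\em Nearly tight bounds for induced subdivisions}, arXiv:2607.06444, 2026.

\bibitem{kawo}
{\sc N.~Karol and D.~R. Wood}, {\em Sparse string graphs and region intersection graphs over minor-closed classes have linear expansion}, preprint, 2026.

\bibitem{KoSz}
{\sc J.~Koml\'os and E.~Szemer\'edi}, {\em Topological cliques in graphs. II}, Combin. Probab. Comput., 5 (1996), pp.~79--90.

\bibitem{kolo}
{\sc T.~Korhonen and D.~Lokshtanov}, {\em Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition}, in SODA, SIAM, 2024.

\bibitem{kprs}
{\sc S.~Kreutzer, M.~Pilipczuk, R.~Rabinovich, and S.~Siebertz}, {\em The generalised colouring numbers on classes of bounded expansion}, arXiv:1606.08972, 2016.

\bibitem{kuhndens}
{\sc D.~K\"uhn and D.~Osthus}, {\em Induced subdivisions in $K_{s,s}$-free graphs of large average degree}, Combinatorica, 24 (2004), pp.~287--304.

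\bibitem{mader}
{\sc W.~Mader}, {\em Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte}, Abh. Math. Sem. Univ. Hamburg, 37 (1972), pp.~86--97.

\bibitem{munaro}
{\sc A.~Munaro}, {\em Clique-dependent strongly sublinear treewidth and strongly sublinear tree-independence number}, arXiv:2609.24684, 2026.

\bibitem{nesbook}
{\sc J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez}, {\em Sparsity -- Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{pohoata}
{\sc C.~Pohoata}, {\em Unavoidable induced subgraphs of large graphs}, senior thesis, Princeton University, 2014.

\bibitem{sinden}
{\sc F.~W. Sinden}, {\em Topology of thin film RC circuits}, Bell System Tech. J., 45 (1966), pp.~1639--1662.

\bibitem{thwo}
{\sc R.~Thomas and P.~Wollan}, {\em An improved linear edge bound for graph linkages}, European J. Combin., 26 (2005), pp.~309--324.

\bibitem{wood}
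{\sc D.~R. Wood}, {\em Expansion of gap-planar graphs}, arXiv:2509.03121, 2025.

\bibitem{zhu}
{\sc X.~Zhu}, {\em Colouring graphs with bounded generalized colouring number}, Discrete Math., 309 (2009), pp.~5562--5568.

\end{thebibliography}

\end{document}
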